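\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Non-transversal maximal averages by rescaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lee, Lee, Oh and Oh proved that the maximal average over an analytic hypersurface in $\bR^d$, localized near a point whose tangent hyperplane contains the origin, is bounded on $L^p(\bR^d)$ for every $p>2$. We give a short proof of this theorem. One stopping-time decomposition cuts the hypersurface into pieces that have a principal curvature of unit size after a linear change of variables. Sogge's theorem applies to each piece, and the bounds are summable because the logarithmic derivative of an analytic function is locally in $L^\theta$ for $\theta<1$.
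\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge2$, put $n=d-1$, and let $\Gamma\subset\bR^d$ be the graph of a real analytic function $\gamma$ on an open subset of $\bR^n$. For a bounded measurable function $\psi$ with compact support in this set, consider
\[
 M_\Gamma[\psi]f(x)=\sup_{t>0}\Big|\int_{\bR^n} f\big(x-t(y,\gamma(y))\big)\psi(y)\dd y\Big|.
\]

The model results for such operators are the spherical maximal theorem of Stein \cite{St} and the circular maximal theorem of Bourgain \cite{Bo}. Sogge \cite{So} showed that one nonvanishing principal curvature is enough for $L^p$ boundedness in the range $p>2$. If all principal curvatures vanish at a point, the range may shrink. For example, $\gamma(y)=1+y_1^k$ requires $p>k$. Sharp results are due to Iosevich \cite{I} for plane curves, to Iosevich--Sawyer \cite{IS} for convex hypersurfaces, and to Ikromov--Kempe--M\"uller \cite{IKM} in $\bR^3$. The necessary conditions in these works come from tangent hyperplanes that miss the origin.

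\begin{definition}
A point of $\Gamma$ is \emph{non-transversal} if the origin lies on the affine tangent hyperplane of $\Gamma$ at that point.
\end{definition}

Using resolution of singularities, Zimmermann \cite{Z} recovered the whole range $p>2$ for analytic surfaces through the origin of $\bR^3$, localized near the origin. For results on mixed homogeneous surfaces with $p\le2$, see \cite{BLMW}.

\subsection{The maximal estimate near a non-transversal point}
J.~B. Lee, J. Lee, J. Oh and S. Oh extended Zimmermann's theorem to all dimensions and all non-transversal points \cite[Theorem~1.3]{LLOO}. The aim of this paper is a simpler proof of their result.

\begin{theorem}\label{thm_main}
Let $d\ge2$, let $\gamma$ be analytic, and suppose that $(y_0,\gamma(y_0))$ is non-transversal. Then $y_0$ has a neighborhood $V$ such that $M_\Gamma[\psi]$ is bounded on $L^p(\bR^d)$ for every $p>2$ and every bounded measurable $\psi$ supported in $V$.
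\end{theorem}

The only earlier proof that we know is the one in \cite{LLOO}. It decomposes $\Gamma$ according to the sizes of the derivatives of $\gamma$ of each order up to the type, and measures the pieces by means of $o$-minimality. For each piece it then interpolates between a refined $L^2$ maximal estimate and a smoothing estimate for large $p$. The latter rests on Oh's decoupling argument for degenerate hypersurfaces \cite{Oh}.

We need neither $o$-minimality nor these two estimates. Instead, we reduce Theorem~\ref{thm_main} to the nondegenerate case, and the reduction uses no Fourier analysis. To almost every $y$ we attach a radius $\rho=\rho(y)$, defined through logarithmic derivatives. A linear map turns the part of $\Gamma$ over the ball of radius $\rho$ about $y$ into a hypersurface of unit size with a principal curvature of unit size. Non-transversality places this hypersurface within distance $O(\rho^{-2})$ of the origin. In Sogge's theorem that distance costs a factor $\rho^{-2/q}$, where $2<q<p$. Summation gives
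\[
 \|M_\Gamma[\one_V]\|_{p\to p}\lesssim\int_V\rho(y)^{-2/q}\dd y,
\]
and the integral converges because $2/q<1$.

Several of the ingredients have been used before. Rescaling pieces and paying for their distance to the origin is the method of \cite{I,IS}. In \cite[Appendix~A]{LLOO} it is applied to Theorem~\ref{thm_main} for curves and for convex hypersurfaces of finite line type, where one family of dilations serves for all the pieces. Balls whose radius is a ratio of consecutive derivatives of $\gamma$, together with a bound for their number, occur in \cite{Oh,LLOO}. The idea of exploiting non-transversality through the \L ojasiewicz inequality is from \cite{LLOO}. Our stopping time is of the usual Calder\'on--Zygmund kind; compare \cite{FP}. What we add is the observation that the scaling method works for every analytic hypersurface once each ball is given its own linear map, and that the counting of balls can be replaced by an elementary integrability statement.

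Apart from textbook facts, we quote two results: the \L ojasiewicz inequality, and local smoothing for plane curves with nonvanishing curvature. The second is used only to verify the uniformity of the constant in Sogge's theorem. The separate result of \cite{LLOO} on Fourier decay at transversal points is not discussed here.

\subsection*{Organization}
Section~\ref{sec_pre} defines $\rho$ and deduces Theorem~\ref{thm_main} from two propositions, which are proved in Sections~\ref{sec_scale} and~\ref{sec_int}. The appendix contains a proof of the form of Sogge's theorem that we use.

\subsection*{Notation}
\begin{enumerate}
\item $\bB_r(y)$ is the closed ball in $\bR^n$ with center $y$ and radius $r$, and $\|D^2\gamma\|$ is the operator norm of the Hessian matrix.
\item $X\lesssim Y$ stands for $X\le CY$, and $X\sim Y$ for $X\lesssim Y\lesssim X$. The constant may depend on $\gamma$, $V$ and the exponents, but not on the point or cube under consideration.
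\item $\|\cdot\|_{p\to p}$ is the operator norm on $L^p(\bR^d)$. The case $p=\infty$ is trivial, so $p<\infty$ throughout. As usual, by positivity it is enough to prove the maximal inequalities for nonnegative Schwartz functions.
\end{enumerate}

\section{Preliminaries}\label{sec_pre}

Set
\[
 c(y)=\gamma(y)-y\cdot\nabla\gamma(y),\qquad h(y)=\|D^2\gamma(y)\|.
\]
The tangent hyperplane at $(y,\gamma(y))$ meets the $x_d$-axis at height $c(y)$. The hypothesis of Theorem~\ref{thm_main} is therefore $c(y_0)=0$.

If $\gamma$ is affine near $y_0$, then it is linear there, because $c(y_0)=0$. A shear makes $\gamma=0$, and $M_\Gamma[\psi]$ is then dominated by the Hardy--Littlewood maximal operator in the first $n$ variables. By analyticity, we may thus assume that $\partial^\beta\gamma(y_0)\ne0$ for some multi-index $\beta$ with $k:=|\beta|\ge2$.

\subsection{The \L ojasiewicz inequality and the local radius}
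The gradient inequality of \L ojasiewicz \cite{Lo} says that if $F$ is real analytic near $y_0$ and $F(y_0)=0$, then $|F|^{\sigma}\le C|\nabla F|$ near $y_0$ for some $\sigma\in(0,1)$ and $C>0$. In particular $|F|\lesssim|\nabla F|$ near $y_0$. We apply this to $F=c$. Since $\nabla c(y)=-D^2\gamma(y)\,y$, we obtain $|c|\lesssim h$ near $y_0$.

Fix a closed cube $V$ centered at $y_0$, of diameter $r_0\le1$, so small that $\gamma$ is analytic on a neighborhood of $\bB_{2r_0}(y_0)$ and
\begin{equation}\label{eq_V}
 |c(y)|\lesssim h(y),\qquad |\partial^\beta\gamma(y)|\gtrsim1\qquad\text{for }y\in V.
\end{equation}

Let $N=\max\{k,10\}$. Let $\mathcal G$ be the finite family of those derivatives $\partial^\alpha\gamma$, $2\le|\alpha|\le N$, which are not identically zero on $V$. Let $V^*$ be the set of points of $V$ at which no member of $\mathcal G$ vanishes. By analyticity, $V\setminus V^*$ has measure zero. Moreover $h>0$ on $V^*$, since $\mathcal G$ contains a derivative of order two. For $y\in V^*$ we define $\rho(y)\in(0,r_0]$ by
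\begin{equation}\label{eq_rho}
 \frac1{\rho(y)}=\frac1{r_0}+\sum_{G\in\mathcal G}\frac{|\nabla G(y)|}{|G(y)|}.
\end{equation}
This radius has the following two properties.

\begin{proposition}\label{prop_ball}
There is $r\in(0,1)$ such that, whenever $2<q<p$,
\[
 \big\|M_\Gamma[\one_{\bB_{r\rho(y)}(y)}]\big\|_{p\to p}\lesssim\rho(y)^{\,n-2/q}\qquad\text{for all }y\in V^*.
\]
\end{proposition}

\begin{proposition}\label{prop_int}
If $0<\theta<1$, then $\int_V\rho(y)^{-\theta}\dd y<\infty$.
\end{proposition}

\subsection{Proof of Theorem~\ref{thm_main}}
Fix $2<q<p$. Call a dyadic subcube $Q$ of $V$ \emph{admissible} if there is a point $y_Q\in Q\cap V^*$ with $\diam Q\le r\rho(y_Q)$. Every point of $V^*$ lies in an admissible cube. Hence the maximal admissible cubes cover $V^*$, and their interiors are disjoint. The cube $V$ itself is not admissible, since $r\rho<r_0$.

Let $Q$ be a maximal admissible cube. Its parent is not admissible, so
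\[
 r\rho(y)<2\diam Q\qquad\text{for all }y\in Q\cap V^*.
\]
In particular $\rho(y_Q)\sim\diam Q$. Since $Q\subset\bB_{r\rho(y_Q)}(y_Q)$, Proposition~\ref{prop_ball} gives
\[
 \|M_\Gamma[\one_Q]\|_{p\to p}\lesssim|Q|\,(\diam Q)^{-2/q}\lesssim\int_Q\rho(y)^{-2/q}\dd y.
\]
If $\psi$ is supported in $V$, then $M_\Gamma[\psi]f\le\|\psi\|_\infty\sum_QM_\Gamma[\one_Q]|f|$, where $Q$ runs over the maximal admissible cubes. Therefore
\[
 \|M_\Gamma[\psi]\|_{p\to p}\lesssim\|\psi\|_\infty\int_V\rho(y)^{-2/q}\dd y,
\]
which is finite by Proposition~\ref{prop_int}. \qed

\section{Proof of Proposition~\ref{prop_ball}: Rescaling}\label{sec_scale}

We use Sogge's theorem \cite{So}, together with the dependence on the distance to the origin noted by Iosevich--Sawyer \cite{IS}. Since uniformity in the hypersurface matters for us, the following statement is proved in Appendix~\ref{sec_sogge}.

\begin{theorem}\label{thm_sogge}
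For each $B\ge1$ there is $r=r(d,B)\in(0,1)$ with the following property. Let $\phi$ be a smooth real function on $\bB_1(0)$ with $\|\phi\|_{C^{10}}\le B$ and $\|D^2\phi(0)\|=1$. For $a\in\bR^d$ put
\[
 \mathcal M_{a,\phi}f(x)=\sup_{t>0}\Big|\int_{|u|\le r}f\big(x-t(a+(u,\phi(u)))\big)\dd u\Big|.
\]
Then $\|\mathcal M_{a,\phi}\|_{p\to p}\le C(d,B,p,q)\,(1+|a|)^{1/q}$ whenever $2<q<p$.
\end{theorem}

Fix $y\in V^*$, and write $\rho=\rho(y)$ and $h=h(y)$. By \eqref{eq_rho},
\[
 |\nabla\partial^\alpha\gamma(y)|\le\rho^{-1}|\partial^\alpha\gamma(y)|,\qquad 2\le|\alpha|\le N,
\]
the inequality being trivial when $\partial^\alpha\gamma\equiv0$. Induction on $|\alpha|$ yields
\begin{equation}\label{eq_der}
 |\partial^\alpha\gamma(y)|\le h\rho^{2-|\alpha|},\qquad 2\le|\alpha|\le N.
\end{equation}
Taking $\alpha=\beta$ and using \eqref{eq_V} and $\rho\le1$, we also get
\begin{equation}\label{eq_low}
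 \rho^{N-2}\le\rho^{k-2}\lesssim h.
\end{equation}

Define
\[
 \phi(u)=\frac{\gamma(y+\rho u)-\gamma(y)-\rho u\cdot\nabla\gamma(y)}{h\rho^2},\qquad |u|\le1.
\]
Then $\phi(0)=0$, $\nabla\phi(0)=0$, $\|D^2\phi(0)\|=1$, and
\[
 \partial^\alpha\phi(u)=h^{-1}\rho^{|\alpha|-2}(\partial^\alpha\gamma)(y+\rho u),\qquad|\alpha|\ge2.
\]
By \eqref{eq_der}, the derivatives of $\phi$ of order at most $N$ are bounded by $1$ at the origin. By \eqref{eq_low}, those of order $N$ are $O(1)$ on all of $\bB_1(0)$. Taylor's theorem now gives $\|\phi\|_{C^N}\le B$, with $B$ independent of $y$. Let $r=r(d,B)$ be as in Theorem~\ref{thm_sogge}.

Define an invertible linear map $L$ of $\bR^n\times\bR$ and a vector $a\in\bR^d$ by
\[
 L(z',z_d)=\big(\rho z',\ \rho z'\cdot\nabla\gamma(y)+h\rho^2z_d\big),\qquad
 a=\Big(\frac y\rho,\ \frac{c(y)}{h\rho^2}\Big).
\]
The definitions of $c$ and $\phi$ show that
\[
 L\big(a+(u,\phi(u))\big)=\big(y+\rho u,\ \gamma(y+\rho u)\big).
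\]
Consequently,
\[
 \big(M_\Gamma[\one_{\bB_{r\rho}(y)}]f\big)\circ L=\rho^n\,\mathcal M_{a,\phi}(f\circ L).
\]
When we take $L^p$ norms, the Jacobian of $L$ cancels. Finally, $|c(y)|\lesssim h$ by \eqref{eq_V}, so $1+|a|\lesssim\rho^{-2}$. Theorem~\ref{thm_sogge} thus bounds the operator norm by a constant times $\rho^{n-2/q}$. \qed

\begin{remark}
Non-transversality entered only in the last estimate for $|a|$. Without it, \eqref{eq_low} still gives $1+|a|\lesssim\rho^{-k}$, and the same proof yields boundedness for $p>k$. This is the sharp range for $\gamma(y)=1+y_1^k$.
\end{remark}

\section{Proof of Proposition~\ref{prop_int}: Logarithmic derivatives}\label{sec_int}

By \eqref{eq_rho} and compactness, it is enough to show that $|\nabla G/G|^\theta$ is integrable near $z$, for each $G\in\mathcal G$ and each $z\in V$. The Taylor series of $G$ at $z$ is not zero. Let $H$ be its lowest nonzero homogeneous part, of degree $m\ge0$. The nonempty open set $\{H\neq0\}$ contains a basis of $\bR^n$. So it suffices to treat $|\partial_vG/G|^\theta$ for a unit vector $v$ with $H(v)\ne0$.

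Use the coordinates $y=z+sv+w$, where $s\in\bR$ and $w\perp v$. The function $s\mapsto G(z+sv)$ vanishes to order exactly $m$ at $0$. By the Weierstrass preparation theorem, on a small set $\{|s|,|w|\le\delta\}$ the function $G$ is the product of a nonvanishing analytic function $E$ and a monic polynomial of degree $m$ in $s$. That is,
\[
 G=E(s,w)\prod_{i=1}^m\big(s-s_i(w)\big),\qquad s_i(w)\in\mathbb C.
\]
Hence, away from the zeros of $G$,
\[
 \Big|\frac{\partial_vG}{G}\Big|^\theta=\Big|\frac{\partial_sE}{E}+\sum_{i=1}^m\frac1{s-s_i(w)}\Big|^\theta\le C+\sum_{i=1}^m|s-\operatorname{Re}s_i(w)|^{-\theta}.
\]
Since $\theta<1$, the integral of the right side over $|s|\le\delta$ is bounded independently of the roots, and thus of $w$. Integration in $w$ completes the proof. \qed

\appendix
\section{Sogge's theorem with uniform constants}\label{sec_sogge}

We derive Theorem~\ref{thm_sogge} from local smoothing in the plane. The argument follows standard lines (compare \cite{So,IS,IKM}) and is included so that the constants can be checked.

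\begin{theorem}[Local smoothing for plane curves]\label{thm_ls}
For $2<p<\infty$ there is $\varepsilon>0$ such that the following holds. Let $I$ be a compact interval, let $g\in C^\infty(I)$ satisfy $\|g\|_{C^{10}}\le B$ and $|g''|\ge1/2$, and let $b$ be smooth and supported in the interior of $I$. If $\lambda\ge1$ and $\widehat f(\xi)=0$ for $|\xi|<\lambda$, then
\[
 \Big\|\int f\big(x-t(s,g(s))\big)b(s)\dd s\Big\|_{L^p(\bR^2\times[1,2])}\le C(p,B,I)\,\|b\|_{C^1}\lambda^{-1/p-\varepsilon}\|f\|_{L^p(\bR^2)}.
\]
\end{theorem}

This estimate goes back to Mockenhaupt--Seeger--Sogge \cite{MSS}. A reference with the stated dependence of the constant is the case $L=2$ of \cite[Theorem~2.2]{KLO}; see also \cite[Theorem~4.1]{PS}.\footnote{These papers concern curves in three or more dimensions. To read off the planar case, place the curve in $\bR^2\times\{0\}\subset\bR^3$ and multiply $f$ by a function of $x_3$ with small Fourier support about $0$.} On the annulus $|\xi|\sim\lambda$ it gives the factor $\lambda^{-\alpha}$ for all $\alpha<2/p$ and $p\ge6$. The form above follows by interpolating with van der Corput's bound $\lambda^{-1/2}$ for $p=2$ and summing over dyadic annuli.

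\begin{proof}[Proof of Theorem~\ref{thm_sogge}]
In this proof, constants depend only on $d,B,p,q$. Put $\Lambda=1+|a|$. After a rotation of the first $n$ coordinates, $|\partial_1^2\phi(0)|=1$. Choose $r=r(d,B)$ so small that $J=[-2r,2r]^n\subset\bB_1(0)$ and $|\partial_1^2\phi|\ge1/2$ on $J$. For smooth $b$ supported in the interior of $J$, write
\[
 T_t[b]f(x)=\int f(x-t\Phi(u))\,b(u)\dd u,\qquad\Phi(u)=a+(u,\phi(u)).
\]
Fix one such function $\chi\ge\one_{\bB_r(0)}$ and let $T_t=T_t[\chi]$. It suffices to estimate $\sup_{t>0}|T_tf|$.

We decompose only in the last frequency variable. Take $\eta\in\mathcal S(\bR)$ with $\widehat\eta=1$ on $[-1,1]$ and $\widehat\eta=0$ outside $[-2,2]$. Let $S_l$ be the operator with multiplier $\widehat\eta(2^{-l}\xi_d)$, and put $P_l=S_{l+1}-S_l$ and $I_l=[2^{-l},2^{1-l}]$. Since $f=S_lf+\sum_{j\ge0}P_{l+j}f$ for every $l\in\bZ$,
\begin{equation}\label{eq_split}
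 \sup_{t>0}|T_tf|\le\sup_{l\in\bZ}\sup_{t\in I_l}|T_tS_lf|+\sum_{j\ge0}\Big(\sum_{l\in\bZ}\sup_{t\in I_l}|T_tP_{l+j}f|^p\Big)^{1/p}.
\end{equation}

\emph{Low frequencies.} Let $t\in I_l$ and $\tau=2^lt\in[1,2]$. Then
\[
 T_tS_lf(x)=\iint f\big(x-t(\Phi(u)+se_d)\big)\,\chi(u)\,\tau\eta(\tau s)\dd u\dd s.
\]
In the variable $z=\Phi(u)+se_d$, the kernel is $O((1+|z-a|)^{-d-1})$. By H\"older's inequality,
\[
 |T_tS_lf(x)|^q\lesssim\int|f(x-tz)|^q(1+|z-a|)^{-d-1}\dd z.
\]
Let $R$ be the linear map that multiplies $a$ by $\Lambda$ and is the identity on $a^\perp$. Then $\det R=\Lambda$ and $|Rw-a|\ge|w-R^{-1}a|\ge|w|-1$. The substitution $z=Rw$ gives
\[
 |T_tS_lf(Rx)|^q\lesssim\Lambda\int\frac{|f(R(x-tw))|^q}{(1+|w|)^{d+1}}\dd w\lesssim\Lambda\,M_{\mathrm{HL}}\big(|f\circ R|^q\big)(x).
\]
The Hardy--Littlewood operator $M_{\mathrm{HL}}$ is bounded on $L^{p/q}$. So the first term on the right of \eqref{eq_split} has $L^p$ norm $O(\Lambda^{1/q}\|f\|_p)$.

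\emph{High frequencies.} Freeze $u''=(u_2,\dots,u_n)$. For each $t$, translation by $t(a+(0,u'',0))$ preserves the $L^p$ norm in $x$. What remains is an average over the curve $(s,\phi(s,u''))$ in the variables $(x_1,x_d)$. Hence Minkowski's inequality in $u''$, Fubini's theorem and Theorem~\ref{thm_ls} give
\begin{equation}\label{eq_ls}
 \|T_t[b]P_jf\|_{L^p(\bR^d\times[1,2])}\lesssim\|b\|_{C^1}2^{-j(1/p+\varepsilon)}\|P_jf\|_p,\qquad j\ge0.
\end{equation}
Write $a=(a',a_d)$ and $\kappa(u)=a_d+\phi(u)-(a'+u)\cdot\nabla\phi(u)$, so that $\Phi=((a'+u)\cdot\nabla_u)\Phi+\kappa e_d$. The chain rule and one integration by parts in $u$ yield
\[
 \partial_tT_tf=-t^{-1}T_t\big[\operatorname{div}_u((a'+u)\chi)\big]f-T_t[\kappa\chi]\,\partial_df.
\]
Both amplitudes have $C^1$ norm $O(\Lambda)$, and $\|\partial_dP_jf\|_p\lesssim2^j\|P_jf\|_p$ by Bernstein's inequality. Thus \eqref{eq_ls} also gives
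\[
 \|\partial_tT_tP_jf\|_{L^p(\bR^d\times[1,2])}\lesssim\Lambda2^j\,2^{-j(1/p+\varepsilon)}\|P_jf\|_p.
\]
We insert these two bounds into the elementary inequality
\[
 \sup_{[1,2]}|F|^p\le\int_1^2|F|^p\dd t+p\int_1^2|F|^{p-1}|F'|\dd t
\]
with $F(t)=T_tP_jf(x)$. After integration in $x$ and H\"older's inequality, we obtain the case $l=0$ of
\[
 \Big\|\sup_{t\in I_l}|T_tP_{l+j}f|\Big\|_p\lesssim\Lambda^{1/p}2^{-\varepsilon j}\|P_{l+j}f\|_p.
\]
The other cases follow by dilation. Finally, $(\sum_l\|P_lf\|_p^p)^{1/p}\lesssim\|f\|_p$, by interpolation between $p=2$ and $p=\infty$. So the second term on the right of \eqref{eq_split} has $L^p$ norm $O(\Lambda^{1/p}\|f\|_p)$. Since $\Lambda^{1/p}\le\Lambda^{1/q}$, the proof is complete.
\end{proof}

\end{document}
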